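\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defin}[thm]{Definition}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\F{\mathbb{F}}
\def\L{\mathbb{L}}
\def\E{\mathcal{E}}
\def\M{\mathcal{M}}
\def\T{\mathcal{T}}
\def\W{\mathcal{W}}
\def\phi{\varphi}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sym}{Sym}

\title{Rational classes in the cobordism of twisted flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every reductive group $G$, we determine which subrings of the cobordism ring of $G/B$ occur as the ring of classes extending to a topological flag bundle. The answer is given by divided difference operators and unstable operations. The same conditions hold for the rational classes of a $G$-torsor over a field, and we show that they govern generic partial splitting exactly. This gives an index reduction formula in algebraic cobordism for all torsors and all parabolic subgroups.
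\end{abstract}

\maketitle

\section{Introduction}

All fields of definition in this paper have characteristic $0$. Let $G$ be a connected split reductive group with Borel subgroup $B$, and put $X=G/B$. The algebraic cobordism ring $\Omega^*(X)$ of Levine and Morel \cite{LM} is a free module over the Lazard ring $\L$. It does not depend on the base field, and it coincides with $MU^{2*}(X(\C))$. Hornbostel and Kiritchenko \cite{HK} and Calm\`es, Petrov and Zainoulline \cite{CPZ}, following Bressler and Evens \cite{BE}, developed a Schubert calculus for this ring. Its tools are the first Chern classes $c_1(L(\lambda))$ attached to the characters of $B$ and the divided difference operators $A_i$.

Many applications of this calculus concern twisted forms of $X$. A $G$-torsor $E$ over a field $F$ defines such a form $E/B$, and the image
$$R(E)\subset\Omega^*(X)$$
of $\Omega^*(E/B)$ under extension to a splitting field is the ring of {\em rational classes}. It determines the index $\ind(E)$, that is, the greatest common divisor of the degrees of the finite splitting fields. It also determines the $J$-invariant of Vishik \cite{Vi05} and Petrov--Semenov--Zainoulline \cite{PSZ}, which controls the Chow motive of $E/B$ modulo a prime. See \cite{PWZ} for a recent use of rational classes beyond Chow theory. Likewise, a principal $G(\C)$-bundle $\E$ over a connected finite CW complex defines a subring $R(\E)\subset\Omega^*(X)$, the image of the restriction from $MU^{2*}(\E/B(\C))$ to a fiber.

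Which subrings arise in this way? Cohomology operations are a well-known source of restrictions, and one would like to know whether there are others. For the $J$-invariant of quadratic forms, this question was raised in \cite{Vi05}. In the following definition, an {\em operation} is an unstable, not necessarily additive, operation $MU^{2n}\to MU^{2m}$.

\begin{defin}\label{d.adm}
A graded $\L$-subalgebra $R\subset\Omega^*(X)$ is {\em admissible} if it contains all $c_1(L(\lambda))$ and is stable under the $A_i$ and under all operations. We write $\langle S\rangle$ for the smallest admissible subalgebra containing a set $S$.
\end{defin}

Our first result answers the topological question completely.

\begin{thm}\label{t.top}
A subring of $\Omega^*(X)$ is equal to $R(\E)$ for some principal $G(\C)$-bundle $\E$ over a connected finite CW complex if and only if it is admissible. For each $G$, there are only finitely many admissible subalgebras.
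\end{thm}

Over a field, the most common way to make new classes rational is to acquire a zero-cycle of degree $d$ on a variety $E/P$, where $P\supset B$ is a parabolic subgroup. This makes $d[P/B]$ rational. Our second result says that, if this is done generically, then nothing becomes rational except what Definition \ref{d.adm} requires.

\begin{thm}\label{t.alg}
Let $E$ be a $G$-torsor over a field $F$. Then $R(E)$ is admissible. If $P\ne G$, $d\ge1$, and $F'$ is the function field of the symmetric power $\Sym^d(E/P)$, then
$$R(E_{F'})=\langle\, R(E),\ d[P/B]\,\rangle .$$
Explicitly, this ring is spanned as an $R(E)$-module by the coefficients of the polynomial
$$(1+t_1z_1+\ldots+t_rz_r)^d,$$
where $z_1,\ldots,z_r$ are the divided differences of $[P/B]$ defined in Section \ref{s.index}.
\end{thm}

In particular, $R(E_{F'})$ depends only on $R(E)$, $P$ and $d$. It is the smallest ring of rational classes over any extension where $E/P$ has a zero-cycle of degree $d$. For $P=B$, we get the following numerical statement (see Section \ref{s.examples} for the definitions).

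\begin{cor}\label{c.J}
For every divisor $d$ of $\ind(E)$, the torsor $E$ has index exactly $d$ over the function field of $\Sym^d(E/B)$. If $p^s$ is the largest power of a prime $p$ dividing $d$, then this extension changes the $J$-invariant modulo $p$ from $(j_1,\ldots,j_m)$ to $(\min(j_1,s),\ldots,\min(j_m,s))$.
\end{cor}

Our results fall short of a full classification over fields: we do not prove that every admissible subalgebra has the form $R(E)$. Theorem \ref{t.alg}, applied repeatedly, proves this for those generated by the rational classes of a torsor and any collection of classes $d[P/B]$. By Theorem \ref{t.top}, any further restriction would have to fail for topological bundles.

\medskip

For a generic torsor, the rational classes are the polynomials in the first Chern classes. In the Chow ring this goes back to Grothendieck \cite{Gr} and Karpenko--Merkurjev \cite{KM}. The case $d=1$ of Theorem \ref{t.alg} is a standard use of the cellular structure of $E/B\times E/P$ over $E/B$, in the spirit of the index reduction formulas of Merkurjev--Panin--Wadsworth \cite{MPW}. For $G=PGL_n$, Corollary \ref{c.J} is the theory of generic partial splitting of central simple algebras \cite{Bl,KS}. The description of the $J$-invariant by a Hopf algebra is due to Petrov and Semenov \cite{PS}.

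Both of our theorems rest on Wilson's computation \cite{Wi,RW} of the homology of the spaces representing complex cobordism. For Theorem \ref{t.top}, we show that the divided difference operators identify the total space of a universal flag bundle with a product of such spaces and copies of $\C\P^\infty$. For Theorem \ref{t.alg}, we use Wilson's theorem to express norms by operations. We also use Vishik's classification of operations in algebraic cobordism \cite{Vi20} and Totaro's approximation of classifying spaces \cite{To99}.

\medskip

Section 2 collects the facts on cobordism that we need and proves a lemma on binomial coefficients. Theorem \ref{t.top} is proved in Section 3, and Theorem \ref{t.alg} in Section 4. Section 5 contains the proof of Corollary \ref{c.J} and examples. In the appendix, we compare algebraic and topological operations.

\section{Cobordism, cellular fibrations and operations}

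We use the localization sequence and the homotopy invariance of $\Omega^*$, and the isomorphism $\Omega^*\otimes_\L\Z=CH^*$ \cite{LM}. For a smooth connected variety $Z$, restriction to the generic point gives the degree map $\Omega^*(Z)\to\L$, which commutes with pull-backs. By the generalized degree formula \cite[Theorem 4.4.7]{LM}, its kernel is generated by classes of positive degree. Hence the kernel is nilpotent.

\subsection{Divided difference operators}
Put $N=\dim X$, and let $W$ be the Weyl group. Let $P_i$ be the minimal parabolic subgroup of the $i$-th simple root, and $\pi_i:X\to G/P_i$ the projection. Then $A_i=\pi_i^*\pi_{i*}$ \cite[Corollary 2.3]{HK}. The same formula defines $A_i$ on the cobordism of any algebraic or topological flag bundle, compatibly with base change.

For a word $I=(i_1,\ldots,i_l)$, put $A_I=A_{i_1}\cdots A_{i_l}$. By \cite[Theorem 3.2]{HK}, the Bott--Samelson class of $I$ is $Z_I=A_{i_l}\cdots A_{i_1}[pt]$. The projection formula shows that $A_i$ is self-adjoint for the push-forward $\int_X$ to a point. So the restriction of $A_Iz$ to the base point is
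\begin{equation}\label{e.adj}
(A_Iz)|_{eB}=\int_X z\,Z_I .
\end{equation}
Fix a reduced word $I(w)$ for each $w\in W$. The classes $Z_{I(w)}$ form a basis of $\Omega^*(X)$. More generally, resolutions of the cell closures form a basis for any smooth projective cellular variety \cite{VY}, \cite[Theorem 2.5]{HK}. Their intersection matrix is invertible over $\L$, since it is invertible in the Chow ring.

The group $G(F)$ acts trivially on $\Omega^*(X)$. Indeed, $\Omega^*(G\times X)$ is spanned by external products, and restriction to any rational point of $G$ is the degree map. Therefore $R(E)$ does not depend on the choice of a trivialization of $E$. We will use the following standard form of the Leray--Hirsch theorem.

\begin{lemma}\label{l.LH}
Let $E\to Z$ be a $B$-torsor over a smooth connected quasi-projective variety, let $Q=(G/P)^d$, and let $q:E\times^BQ\to Z$ be the associated bundle. Classes on $E\times^BQ$ that restrict to an $\L$-basis on the generic fiber form a basis over $\Omega^*(Z)$.
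\end{lemma}

\begin{proof}
The torsor is Zariski locally trivial. Products of Bruhat cells are $B$-stable, so they stratify $E\times^BQ$ by locally trivial bundles of affine spaces over $Z$. The pull-back from $Z$ to each stratum is surjective, by homotopy invariance, localization and noetherian induction. Products of Bott--Samelson resolutions are $B$-equivariant and give one class $\beta_a$ for each stratum. By localization, the $\beta_a$ generate the cobordism of $E\times^BQ$ over $\Omega^*(Z)$.

The matrix $(q_*(\beta_a\beta_b))$ is invertible, since it is invertible modulo the nilpotent kernel of the degree map. Hence the $\beta_a$ form a basis. The matrix expressing the given classes in this basis is invertible for the same reason.
\end{proof}

\subsection{Operations}
For $n\in\Z$, let $M_n$ be the infinite loop space representing $MU^{2n}$. An {\em operation} $MU^{2n}\to MU^{2m}$ is an element of $MU^{2m}(M_n)$. Operations act on $\Omega^*(X)$ through the isomorphism with $MU^{2*}(X(\C))$ of \cite[Theorem 6.1]{HK}. We need two classical theorems.

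\begin{thm}[Wilson \cite{Wi}, see also \cite{RW}]\label{t.Wilson}
The integral homology of each component of $M_n$ is torsion free and concentrated in even degrees. For $n>0$, the Pontryagin ring $H_*(M_n,\Z)$ is a polynomial ring.
\end{thm}

The components of $M_n$ are simply connected and have finitely generated homotopy groups. So each of them has a CW model with only even-dimensional cells, finitely many in each dimension. Every cobordism class on a skeleton of this model extends to the whole model.

\begin{thm}[Quillen {\cite[Theorem 5.1]{Qu}}]\label{t.Quillen}
The reduced complex cobordism of a connected finite CW complex is generated as an $\L$-module by classes of positive degree.
\end{thm}

The next statement is a consequence of Vishik's work. We give the deduction in the appendix.

\begin{prop}\label{p.ops}
For every $G$-torsor $E$ over a field, $R(E)$ is stable under all operations.
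\end{prop}

\subsection{An exponential operation}

\begin{lemma}\label{l.exp}
For each $n>0$, there are operations $\gamma_k:MU^{2n}\to MU^{2nk}$, $k\ge0$, such that $\gamma_0=1$, $\gamma_1$ is the identity, and $\gamma(y)=\sum_k\gamma_k(y)t^k$ satisfies $\gamma(y+y')=\gamma(y)\gamma(y')$.
\end{lemma}

\begin{proof}
By Theorem \ref{t.Wilson} and the Atiyah--Hirzebruch spectral sequence, we have $MU_*(M_n)=\L[g_1,g_2,\ldots]$, with homogeneous generators in the kernel of the augmentation $\varepsilon$. The cobordism of $M_n$ and of $M_n\times M_n$ is $\L$-dual to their bordism. The identity operation $\iota$ is additive, which means that
$$\iota(ab)=\iota(a)\varepsilon(b)+\varepsilon(a)\iota(b).$$
Define an $\L$-algebra homomorphism $MU_*(M_n)\to\L[t]$ by $g_j\mapsto\iota(g_j)t$, and let $\gamma_k$ be the coefficient of $t^k$. This functional lowers the degree by $2nk$. We have $\gamma_0=\varepsilon$. The functional $\gamma_1$ satisfies the displayed identity and agrees with $\iota$ on the generators, so $\gamma_1=\iota$. Multiplicativity of the homomorphism is dual to the required sum formula.
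\end{proof}

\begin{lemma}\label{l.binom}
Let $\Lambda$ and $C$ be graded subrings of $\Omega^*(X)$, both stable under all operations, such that $d\Lambda\subset C$. If $z_1,\ldots,z_r\in\Lambda$ are homogeneous of positive degrees, then all coefficients of $(1+t_1z_1+\ldots+t_rz_r)^d$ lie in $C$.
\end{lemma}

\begin{proof}
We first show that $(1+ty)^d\in C[t]$ for every $y\in\Lambda$ of degree $n>0$. We use descending induction on $n$, starting from $n>N$, where $y=0$. There is a unique factorization
$$\gamma(y)=(1+ty)\prod_{k\ge2}(1+t^ky_k),$$
where $y_k\in\Lambda$ has degree $nk$. It is finite for degree reasons. By induction, each $(1+t^ky_k)^d$ lies in $C[t]$. It is a unit of this ring, since its non-constant coefficients are nilpotent. On the other hand,
$$\gamma(y)^d=\gamma(dy)\in C[t],$$
because $dy\in C$. Hence $(1+ty)^d\in C[t]$.

In general, write $1+\sum_j t_jz_j$ as a finite product of factors $1+t^\mu y_\mu$, where $t^\mu$ runs over non-constant monomials in the $t_j$. Each $y_\mu$ is an integer multiple of $z^\mu$, so it is a homogeneous element of $\Lambda$ of positive degree. Now apply the first part to each factor.
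\end{proof}

\section{Flag bundles with prescribed rational classes}

In this section, $G$, $B$ and $X$ stand for the spaces of complex points. The line bundles $L(\lambda)$, the operators $A_i$ and all operations are defined on $\E/B$ and commute with restriction to a fiber. So $R(\E)$ is always admissible. The converse comes from the following proposition.

\begin{prop}\label{p.real}
Let $y_1,\ldots,y_m\in\Omega^*(X)$ be homogeneous. Let $D$ be the $\L$-subalgebra generated by the classes $c_1(L(\lambda))$ and $\phi(A_{I(w)}y_j)$, where $w\in W$, $1\le j\le m$, and $\phi$ is an operation. Then there is a bundle $\E$ over a connected finite CW complex such that
$$R(\E)=\langle y_1,\ldots,y_m\rangle=D.$$
\end{prop}

\begin{proof}
{\em The universal bundle.} Let $n_j$ be the degree of $y_j$. The classes $y_j$ single out a path component
$$\M\subset\Map\Bigl(X,\prod_jM_{n_j}\Bigr).$$
Since $G$ is connected, its action on the mapping space preserves $\M$. Put $S=EG\times_G\M$. The flag bundle of the principal bundle $EG\times\M\to S$ has total space
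$$\T=EG\times_G(\M\times X)=EG\times_B\M .$$
The evaluation map on $\M\times X$ is $G$-invariant. It defines classes $\tilde y_j\in MU^{2n_j}(\T)$ that restrict to $y_j$ on the fibers of $\T\to S$.

\smallskip
{\em The total space.} Now use the other fibration $\T\to EG/B$, whose fiber is $\M$. Together with the classes $A_{I(w)}\tilde y_j$, it gives a map
$$\Phi:\T\to EG/B\times\prod_{j,w}M_{n_j-\ell(w)}$$
over $EG/B$. We claim that $\Phi$ is a weak equivalence onto a component. It suffices to check this on the fiber $\M$.

Over $\M$, the flag bundle is $\M\times X$, and the fiber of $\T\to EG/B$ is $\M\times\{eB\}$. By \eqref{e.adj} with parameters in $\M$, the restriction of $A_{I(w)}\tilde y_j$ to this fiber is the slant product of the $j$-th evaluation class with $Z_{I(w)}$. The $Z_{I(w)}$ form a basis of the free module $MU_*(X)$. Hence the slant products give isomorphisms
$$MU^{k}(X)\cong\bigoplus_wMU^{k-2\ell(w)}(pt)$$
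for all $k$. They therefore define a weak equivalence of infinite loop spaces
$$\Map(X,M_n)\to\prod_wM_{n-\ell(w)},$$
and the claim follows.

\smallskip
{\em Passing to a finite complex.} The space $EG/B$ is equivalent to a product of copies of $\C\P^\infty$. So we obtain a weak equivalence $h:\W\to\T$, where $\W$ is a finite product of copies of $\C\P^\infty$ and of even CW models of components of the spaces $M_{n_j-\ell(w)}$. Let $\W_0$ be the product of the $2N$-skeleta of the factors. The inclusion of a fiber $X\to\T$ is homotopic to $h\circ f$ for a cellular map $f:X\to\W_0$.

By the K\"unneth formula, $MU^*(\W_0)$ is generated by classes pulled back from the factors. Each of these extends from the skeleton to the whole factor. The components of $f$ classify line bundles $L(\lambda)$ and the classes $A_{I(w)}y_j$. Consequently,
$$f^*MU^{2*}(\W_0)\subset D.$$

Let $\operatorname{Cyl}$ be the mapping cylinder of $f$. The homotopy gives a map $\operatorname{Cyl}\to\T$ extending the inclusion of the fiber $X$. Its composition with $\T\to S$ is constant on $X$, so it factors through the connected finite complex $K=\operatorname{Cyl}/X$. Let $\E$ be the pull-back of the universal bundle to $K$. We obtain a map
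$$\operatorname{Cyl}\to K\times_S\T=\E/B$$
whose restriction to $X$ is the inclusion of a fiber. Therefore $R(\E)\subset f^*MU^{2*}(\W_0)\subset D$.

The classes $\tilde y_j$ show that $y_j\in R(\E)$. Since $R(\E)$ is admissible, we get
$$\langle y_1,\ldots,y_m\rangle\subset R(\E)\subset D\subset\langle y_1,\ldots,y_m\rangle.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.top}]
Let $R$ be admissible and $y\in R$ homogeneous. By Proposition \ref{p.real} and Theorem \ref{t.Quillen}, the ring $\langle y\rangle\subset R$ is generated as an $\L$-module by $1$ and classes of positive degree. So the same holds for $R$. The part $\Omega^{>0}(X)$ of positive degree is a finitely generated abelian group. Hence $R=\langle y_1,\ldots,y_m\rangle$ for finitely many classes, and Proposition \ref{p.real} gives $R=R(\E)$.

For an ample line bundle $L(\lambda)$, we have $c_1(L(\lambda))^N=a[pt]$ with an integer $a>0$. Applying the operators $A_i$, we see that every admissible $R$ contains $a\,\Omega^*(X)$. Thus $R$ is determined by a subgroup of the finite group $\Omega^{>0}(X)/a$.
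\end{proof}

\begin{remark}\em
The same proof applies to $H^*(-,\F_p)$, with $M_n$ replaced by $K(\Z/p,2n)$ and with $(2N+1)$-skeleta. The cohomology of an Eilenberg--MacLane space is generated by Steenrod operations on the fundamental class. So a graded subring of $H^*(X,\F_p)$ is the image of the cohomology of a flag bundle if and only if it contains the first Chern classes and is stable under divided differences and Steenrod operations.
\end{remark}

\section{Index reduction}\label{s.index}

We now prove Theorem \ref{t.alg}. The line bundles $L(\lambda)$ and the operators $A_i$ are defined on $E/B$. Together with Proposition \ref{p.ops}, this shows that $R(E)$ is admissible.

\subsection{A relative Schubert basis}
Let $W^P\subset W$ be the set of minimal length representatives of the cosets $wW_P$. Let $w_1,\ldots,w_r$ be its elements other than the longest one, and put
$$z_j=A_{I(w_j)}[P/B]\in\Omega^*(X).$$
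The degree of $z_j$ is $\dim G/P-\ell(w_j)>0$.

Write $Z=E/B$ and $Y=E/P$. Let $\delta\in\Omega^*(Z\times Y)$ be the class of the graph of the projection $Z\to Y$. Put $\zeta_0=1$ and $\zeta_j=A_{I(w_j)}\delta$, where the operators act along $Z$. Over a splitting field, the restriction of $\zeta_j$ to any fiber $X\times\{y\}$ is $z_j$ for $j\ge1$.

\begin{lemma}\label{l.basis}
The $\Omega^*(Z)$-module $\Omega^*(Z\times Y^d)$ is free with basis $\zeta_{j_1}^{(1)}\cdots\zeta_{j_d}^{(d)}$, $0\le j_k\le r$. Here $\zeta_j^{(k)}$ is the pull-back of $\zeta_j$ along the $k$-th projection $Z\times Y^d\to Z\times Y$.
\end{lemma}

\begin{proof}
We have $Z\times Y^d=E\times^B(G/P)^d$ as a bundle over $Z$. By \eqref{e.adj}, the restriction of $\zeta_j$, $j\ge1$, to the generic fiber $G/P$ of $Z\times Y\to Z$ is the push-forward of $Z_{I(w_j)}$. This is the class of a resolution of the Schubert variety of $w_j$. These classes and $1$ form a basis of $\Omega^*(G/P)$, and their external products form a basis of $\Omega^*((G/P)^d)$. Now apply Lemma \ref{l.LH}.
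\end{proof}

\subsection{Classes over the symmetric power}
Recall that $F'=F(Y^d)^{S_d}$. Let $R_d$ be the $R(E)$-submodule of $\Omega^*(X)$ spanned by the coefficients of $(1+\sum_jt_jz_j)^d$.

\begin{lemma}\label{l.upper}
We have $R(E_{F'})\subset R_d$.
\end{lemma}

\begin{proof}
Let $\xi\in\Omega^*(Z_{F'})$. Since $\dim Y>0$, there is a dense $S_d$-stable open subset $U\subset Y^d$ with free action such that $\xi$ extends to $Z\times(U/S_d)$. Let $V\subset\mathbb{A}^d$ be the open subset of points with distinct coordinates. Pull the extended class back to $Z\times(U\times V)/S_d$, and extend it by localization to the smooth variety $Z\times(Y^d\times V)/S_d$. Its pull-back to $Z\times Y^d\times V$ is invariant under the diagonal action of $S_d$.

The pull-back
$$\Omega^*(Z\times Y^d)\to\Omega^*(Z\times Y^d\times V)$$
is $S_d$-equivariant. It is surjective by homotopy invariance and localization, and it is injective because $V$ has an $F$-point. So we obtain an $S_d$-invariant class $\eta\in\Omega^*(Z\times Y^d)$ that agrees with $\xi$ over the field $F(Y^d\times V)$.

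The group $S_d$ permutes the basis of Lemma \ref{l.basis}. Hence $\eta$ is an $\Omega^*(Z)$-linear combination of orbit sums. Consider the orbit in which the index $j$ occurs $k_j$ times. On the geometric generic fiber $X$ of $Z\times Y^d\to Y^d$, its sum restricts to
$$\frac{d!}{k_0!\,k_1!\cdots k_r!}\;z_1^{k_1}\cdots z_r^{k_r}.$$
This is a coefficient of $(1+\sum_jt_jz_j)^d$. The classes from $\Omega^*(Z)$ restrict to elements of $R(E)$. So the image of $\xi$ lies in $R_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.alg}]
Put $C=\langle R(E),d[P/B]\rangle$. The variety $Y_{F'}$ has a point over the extension $F(Y^d)^{S_{d-1}}$ of degree $d$. Pulling the resulting zero-cycle back to $Z_{F'}$ gives $d[P/B]\in R(E_{F'})$. Since $R(E_{F'})$ is admissible, Lemma \ref{l.upper} yields
\begin{equation}\label{e.chain}
C\subset R(E_{F'})\subset R_d.
\end{equation}

For $d=1$, all the $z_j$ lie in $C$, so the three terms coincide. In particular,
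$$\Lambda=R_1=R(E)+\sum_jR(E)z_j$$
is a subring stable under all operations.

For arbitrary $d$, we have $dz_j=A_{I(w_j)}(d[P/B])\in C$, and hence $d\Lambda\subset C$. By Lemma \ref{l.binom}, the coefficients of $(1+\sum_jt_jz_j)^d$ lie in $C$. Thus $R_d\subset C$, and both inclusions in \eqref{e.chain} are equalities.
\end{proof}

\section{Computations and examples}\label{s.examples}

\subsection{The index and the $J$-invariant}
The index of $E$ is the greatest common divisor of the degrees of the closed points of $E/B$. So the part of $R(E)$ of degree $N$ is generated by $\ind(E)[pt]$.

Fix a prime $p$. The image of $R(E)$ in $CH^*(X)/p$ is the ring of rational cycles. Let $H_p(E)$ be the quotient of $CH^*(X)/p$ by the ideal generated by the rational cycles of positive degree. It is a quotient Hopf algebra of $CH^*(G)/p$, and
$$H_p(E)\cong\F_p[x_1,\ldots,x_m]/(x_1^{p^{j_1}},\ldots,x_m^{p^{j_m}}),$$
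where the degrees $d_i$ of the $x_i$ are those of the generators of $CH^*(G)/p$ \cite{PSZ,PS}. The tuple $(j_1,\ldots,j_m)$ is the $J$-invariant. We consider it up to permutations of entries with equal $d_i$. The canonical $p$-dimension of $E/B$ is the top degree $\sum_i(p^{j_i}-1)d_i$ of $H_p(E)$ \cite[Section 6]{PSZ}.

\begin{proof}[Proof of Corollary \ref{c.J}]
We may assume $B\ne G$. Apply Theorem \ref{t.alg} with $P=B$, and write $d=p^sd'$. Modulo $p$, we have
$$\Bigl(1+\sum_jt_jz_j\Bigr)^d=\Bigl(1+\sum_jt_j^{p^s}z_j^{p^s}\Bigr)^{d'}.$$
Since $p\nmid d'$, the non-constant coefficients generate the same ideal as the $z_j^{p^s}$. The $z_j$ map to the Schubert classes of positive degree. Hence $H_p(E_{F'})$ is the quotient of $H_p(E)$ by the $p^s$-th powers of all elements of positive degree. This proves the statement on the $J$-invariant.

Clearly $\ind(E_{F'})$ divides $d$. Over a maximal prime-to-$p$ algebraic extension of $F$, the index of $E$ becomes its $p$-part, and $E$ is split by a tower of extensions of degree $p$. Each step divides the index by $1$ or $p$. So some field $L$ in the tower has $\ind(E_L)=p^s$. The admissible ring $R(E_L)$ contains $R(E)$ and $d[pt]$, so it contains $R(E_{F'})$ by Theorem \ref{t.alg}. It follows that $p^s$ divides $\ind(E_{F'})$. This holds for every $p$, so $\ind(E_{F'})=d$.
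\end{proof}

\subsection{Examples}

\paragraph{\bf Conics.}
Let $G=PGL_2$, so that $\Omega^*(X)=\L\oplus\L x$ with $x=[pt]$ and $x^2=0$. An admissible subalgebra contains $2x$ and is generated over $\L$ by $1$ and classes of degree one. So there are two of them, $\L\oplus2\L x$ and $\Omega^*(X)$. They correspond to non-split and split conics. The subalgebra $\L\oplus(2,[\P^1])x$ is stable under $A_1$ and under all Landweber--Novikov operations, but it is not admissible. Thus stable operations would not suffice in Theorem \ref{t.top}.

\medskip

For a generic torsor, $H_p(E)=CH^*(G)/p$ and $\ind(E)$ is the torsion index of $G$ \cite{Gr,KM}. For an arbitrary torsor whose index has $p$-part $p^s$, Theorem \ref{t.alg} with $P=B$ and $d=\ind(E)$ shows that $p^s$-th powers of elements of positive degree vanish in $H_p(E)$. This bounds the canonical $p$-dimension in terms of the index. By Corollary \ref{c.J}, the bound is attained whenever $p^s$ divides the torsion index.

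\medskip

\paragraph{\bf Quadratic forms.}
For $G=SO_{2n+1}$, the torsion index is $2^n$ and
$$CH^*(G)/2=\F_2[e_1,\ldots,e_n]/(e_i^2-e_{2i}),$$
where $e_i$ has degree $i$ and $e_i=0$ for $i>n$. So for $0\le s\le n$, the largest canonical $2$-dimension of $E/B$ among torsors of index $2^s$ is
$$\sum_{1\le i\le n,\ 2^s\nmid i}i .$$
This equals $\lceil n/2\rceil^2$ for $s=1$, and it reaches the generic value $n(n+1)/2$ as soon as $2^s>n$.

\medskip

\paragraph{\bf The group $E_8$.}
Here
$$CH^*(G)/2=\F_2[x_3,x_5,x_9,x_{15}]/(x_3^8,\,x_5^4,\,x_9^2,\,x_{15}^2),$$
where subscripts denote degrees, and the $2$-part of the torsion index is $64$ \cite{To05}. Generic partial splitting of a generic torsor gives the following largest values.
$$\begin{array}{c|c|c}
\ind(E)& J\text{-invariant}&\text{canonical $2$-dimension}\\ \hline
2&(1,1,1,1)&32\\
4&(2,2,1,1)&48\\
8,\ 16,\ 32,\ 64&(3,2,1,1)&60
\end{array}$$
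The last row gives four different rings $R(E)$ with the same $J$-invariant at every prime.

\section{Appendix: Algebraic and topological operations}

We use the following case of Vishik's theorem \cite{Vi20}. Let $h^*$ be $\Omega^*$ or $\Omega^*\otimes\Q$. Consider maps $\Omega^n\to h^m$ on smooth quasi-projective $F$-varieties that commute with pull-backs but need not be additive. They correspond bijectively to families of maps
$$\Omega^n((\P^\infty)^l)\to h^m((\P^\infty)^l),\qquad l\ge0,$$
commuting with the pull-backs along permutations, partial diagonals, partial Segre embeddings, partial point embeddings and partial projections.

\begin{proof}[Proof of Proposition \ref{p.ops}]
Let $\phi:MU^{2n}\to MU^{2m}$ be an operation. Algebraic and complex cobordism agree on products of projective spaces. So $\phi$ gives a family as above, and hence a natural map $\phi_F:\Omega^n\to\Omega^m$ over $F$. We compare the two by a rational formula.

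Let $S_\omega$ be the Landweber--Novikov operations, indexed by partitions. In both theories, they are given by pushing forward Chern classes of virtual normal bundles. So they commute with field extensions and with complex realization.

Consider the component of $M_n$ corresponding to $a\in\L^n$, and the classes $s_\omega=S_\omega(\iota-a)$ on it with $n+|\omega|>0$. Chern numbers detect $\L\otimes\Q$, so the images of the $s_\omega$ in rational cohomology are dual to a basis of the rational homotopy groups. Hence they are polynomial generators of the rational cohomology of this component. It follows that on this component $\phi$ is rationally a power series
$$\phi=f_a(s_\omega)$$
with coefficients in $\L\otimes\Q$. There are finitely many monomials in the $s_\omega$ of each degree.

Let $\xi\in\Omega^n(Z)$, where $Z$ is smooth and connected, and let $a$ be its image under the degree map. Then $f_a(S_\omega(\xi-a))$ is a finite sum, because monomials of degree greater than $\dim Z$ vanish. This expression defines a natural map $\Omega^n\to\Omega^m\otimes\Q$. It agrees with $\phi_F$ on products of projective spaces, and hence rationally everywhere by Vishik's theorem.

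Now let $\xi\in\Omega^n(E/B)$ have image $\bar\xi\in\Omega^n(X)$. By the formula just obtained, the image of $\phi_F(\xi)$ in $\Omega^m(X)\otimes\Q$ is $f_a(S_\omega(\bar\xi-a))=\phi(\bar\xi)$. Since $\Omega^*(X)$ is torsion free, the equality holds integrally. Therefore $\phi(\bar\xi)\in R(E)$.
\end{proof}

\begin{thebibliography}{MPW}

\bibitem[Bl]{Bl} A. Blanchet, {\em Function fields of generalized Brauer--Severi varieties}, Comm. Algebra {\bf 19} (1991), 97--118.

\bibitem[BE]{BE} P. Bressler, S. Evens, {\em Schubert calculus in complex cobordism}, Trans. Amer. Math. Soc. {\bf 331} (1992), 799--813.

\bibitem[CPZ]{CPZ} B. Calm\`es, V. Petrov, K. Zainoulline, {\em Invariants, torsion indices and oriented cohomology of complete flags}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 46} (2013), 405--448.

\bibitem[Gr]{Gr} A. Grothendieck, {\em Torsion homologique et sections rationnelles}, S\'eminaire Chevalley, 1958, expos\'e 5.

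\bibitem[HK]{HK} J. Hornbostel, V. Kiritchenko, {\em Schubert calculus for algebraic cobordism}, J. Reine Angew. Math. {\bf 656} (2011), 59--85.

\bibitem[KM]{KM} N. Karpenko, A. Merkurjev, {\em Canonical $p$-dimension of algebraic groups}, Adv. Math. {\bf 205} (2006), 410--433.

\bibitem[KS]{KS} D. Krashen, D. Saltman, {\em Severi--Brauer varieties and symmetric powers}, in: Algebraic transformation groups and algebraic varieties, Springer, 2004, 59--70.

\bibitem[LM]{LM} M. Levine, F. Morel, {\em Algebraic cobordism}, Springer, 2007.

\bibitem[MPW]{MPW} A. Merkurjev, I. Panin, A. Wadsworth, {\em Index reduction formulas for twisted flag varieties I}, $K$-Theory {\bf 10} (1996), 517--596.

\bibitem[PS]{PS} V. Petrov, N. Semenov, {\em Hopf-theoretic approach to motives of twisted flag varieties}, Compos. Math. {\bf 157} (2021), 963--996.

\bibitem[PSZ]{PSZ} V. Petrov, N. Semenov, K. Zainoulline, {\em $J$-invariant of linear algebraic groups}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 41} (2008), 1023--1053.

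\bibitem[PWZ]{PWZ} V. Petrov, A. Wohlschlager, E. Zolotarev, {\em Counter-examples to a conjecture of Karpenko via truncated Brown--Peterson cohomology}, arXiv:2602.07965.

\bibitem[Qu]{Qu} D. Quillen, {\em Elementary proofs of some results of cobordism theory using Steenrod operations}, Adv. Math. {\bf 7} (1971), 29--56.

\bibitem[RW]{RW} D. Ravenel, W. S. Wilson, {\em The Hopf ring for complex cobordism}, J. Pure Appl. Algebra {\bf 9} (1977), 241--280.

\bibitem[To1]{To99} B. Totaro, {\em The Chow ring of a classifying space}, Proc. Sympos. Pure Math. {\bf 67} (1999), 249--281.

\bibitem[To2]{To05} B. Totaro, {\em The torsion index of $E_8$ and other groups}, Duke Math. J. {\bf 129} (2005), 219--248.

\bibitem[Vi1]{Vi05} A. Vishik, {\em On the Chow groups of quadratic Grassmannians}, Doc. Math. {\bf 10} (2005), 111--130.

\bibitem[Vi2]{Vi20} A. Vishik, {\em Operations and poly-operations in algebraic cobordism}, Adv. Math. {\bf 366} (2020), 107066.

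\bibitem[VY]{VY} A. Vishik, N. Yagita, {\em Algebraic cobordisms of a Pfister quadric}, J. Lond. Math. Soc. {\bf 76} (2007), 586--604.

\bibitem[Wi]{Wi} W. S. Wilson, {\em The $\Omega$-spectrum for Brown--Peterson cohomology I}, Comment. Math. Helv. {\bf 48} (1973), 45--55.

\end{thebibliography}

\end{document}
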